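\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{An elementary approach to variance blowup}
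\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Hairer. The first concerns the KPZ equation forced by
$\eps^{3/4}$ times the gradient of a white noise mollified in both space and time. We obtain its
convergence to the Cole--Hopf solution, in H\"older topology, from Duhamel's formula and It\^o
calculus. The second concerns differential equations driven by a damped and mollified fractional
Brownian motion with $H\le 1/4$. We obtain their diffusion limit from the Poincar\'e inequality and
time reversal. Neither proof uses regularity structures or diagrams.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Counterterms can compensate for diverging expectations in the perturbative expansion of a singular
stochastic equation, but they are of no help against a diverging variance. For this reason the
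canonical rough path above fractional Brownian motion only exists for $H>1/4$ \cite{CQ02}, although
scaling alone would allow every $H>0$. The same obstruction appears for the KPZ equation when its
noise is a quarter of a derivative rougher than white noise.

Hairer \cite{Hai24} discovered that a non-trivial limit survives beyond these thresholds if the
mollified noise is damped just enough to keep the variance bounded. The noise itself then disappears,
while a quadratic functional of it becomes a new white noise which drives the limit. He proved this
for both of the above examples, and further instances were found in \cite{GT25,GH26,DG26}.

In this article we prove both of his theorems by lighter means. In each case the limit is identified
through a martingale problem, so that the only quantity to be computed is the variance of the
quadratic functional. All terms of higher order are covered by a single estimate.

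\subsection{The KPZ equation}

Let $\eta$ be a space-time white noise on $\R\times S^1$, where $S^1=\R/\Z$. Let $\rho\neq0$ be a
smooth function supported in the parabolic unit ball of $\R^2$, and put
$\rho_\eps(t,x)=\eps^{-3}\rho(t/\eps^2,x/\eps)$ and $\eta_\eps=\rho_\eps\star\eta$. Consider
\begin{equation}\label{e:KPZ}
\p_t h_\eps=\p_x^2h_\eps+(\p_xh_\eps)^2+\eps^{3/4}\p_x\eta_\eps-C_\eps\;,\qquad h_\eps(0,\cdot)=h_0\;.
\end{equation}
The Cole--Hopf solution of the KPZ equation with variance $\sigma^2$ is $\log Z$, where $Z$ is the
It\^o solution of
\begin{equation}\label{e:SHE}
\p_tZ=\p_x^2Z+\sigma Z\xi\;,\qquad Z_0=e^{h_0}\;,
\end{equation}
for a space-time white noise $\xi$. Recall that $Z$ is strictly positive \cite{Mue91}.

\begin{theorem}\label{thm:KPZ}
Let $h_0\in\CC^\alpha(S^1)$ with $0<\alpha<1/2$, and let $0<\beta<\alpha\wedge1/4$. There are
constants $C_\eps$ and $v_\eps$ such that $(t,x)\mapsto h_\eps(t,x+v_\eps t)$ converges in law in
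$\CC(\R_+,\CC^\beta(S^1))$ to the Cole--Hopf solution with variance
\begin{equation}\label{e:sigma}
\sigma^2=2\int_{\R^2}\frac{k^8\,|\hat\rho(\omega,k)|^4}{(\omega^2+k^4)^2}\,\frac{d\omega\,dk}{(2\pi)^2}>0\;.
\end{equation}
If the covariance of $\eta_\eps$ is even in the space variable, then $v_\eps=0$.
\end{theorem}

\begin{remark}
The case of an even covariance is \cite[Thm~1.1]{Hai24}. Evenness is not listed among the hypotheses
there, but it is used in the proof of \cite[Prop.~2.3]{Hai24}. Without it a moving frame is in general
necessary, as in \cite{HS17}; see Remark~\ref{rem:drift}. We also recover the asymptotic independence
of $h_\eps$ and $\eta$; see Remark~\ref{rem:indep}.
\end{remark}

The proof in \cite{Hai24} rests on regularity structures \cite{Hai14}, their renormalisation theory,
and an adaptation of the BPHZ theorem of \cite{HS24}. Two simpler arguments are known for the variant
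in which $\eta$ is mollified in space only. Parekh \cite{Par24} uses a characterisation of
\eqref{e:SHE} by moments and obtains finite-dimensional convergence of the propagators as random
measures. Dareiotis and Gerencs\'er \cite{DG26} use It\^o calculus and stochastic sewing and obtain
convergence in the uniform topology for $1/4$-H\"older data, even for nonlinear stochastic heat
equations. Both rely on the noise being white in time, so that the approximating equation is an It\^o
equation and no counterterm has to be found. Neither covers \eqref{e:KPZ}.

The work closest to ours is \cite{DG26}. As there, we move the derivative from the noise onto the
solution and close an estimate of regularity $1/4$ in $L^p(\Omega)$. The main new ingredient is the
identity \eqref{e:expansion}, in which Duhamel's formula is iterated only until the first time gap as
long as the correlation time of the noise. Each term is then a product of noises times an
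\emph{independent} average of the solution. The expectations of these products determine $C_\eps$ and
$v_\eps$ without having to be evaluated, and their fluctuations are It\^o integrals. Gaining
independence from a delay is an old idea in diffusion approximation \cite{Kha66}. The use of the
martingale problem for \eqref{e:SHE} follows \cite{BG97}, and the Feynman--Kac formula was used to
treat the usual Wong--Zakai problem for \eqref{e:SHE} in \cite{GuT19}.

\subsection{SDEs driven by fractional noise}

Let $B^1,\dots,B^m$ be independent two-sided fractional Brownian motions with
$\E|B^i_t-B^i_s|^2=|t-s|^{2H}$ and $H\in(0,1/4]$. Let $\varrho$ be smooth, supported in $[-1,1]$ and
of integral one, and put $\varrho_\eps=\eps^{-1}\varrho(\cdot/\eps)$. Given smooth vector fields
$V_1,\dots,V_m$ on $\R^d$, consider
\begin{equation}\label{e:ODE}
dx^\eps=c_\eps\sum_{i=1}^mV_i(x^\eps)\,d(\varrho_\eps\star B^i)\;,\qquad
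c_\eps=\begin{cases}\eps^{1/4-H}&\text{if }H<1/4\;,\\ |\log\eps|^{-1/4}&\text{if }H=1/4\;,\end{cases}
\end{equation}
with a fixed initial condition $x_0$.

\begin{theorem}\label{thm:fbm}
There is $\varsigma>0$, given by \eqref{e:varsigma}, such that $x^\eps$ converges in law to the maximal
solution, started at $x_0$, of
\begin{equation}\label{e:SDE}
dx=\varsigma\sum_{i<j}[V_i,V_j](x)\circ dW_{ij}\;,
\end{equation}
where the $W_{ij}$ are independent standard Wiener processes. More precisely, along any sequence
$\eps\to0$ the processes can be coupled so that, almost surely, $x^\eps\to x$ uniformly on every
compact interval preceding the explosion time of $x$.
\end{theorem}

\begin{remark}
This gives \cite[Thm~1.2]{Hai24}, in the topology of \cite[Thm~3.13]{Hai24}, with $\varsigma$ in place
of $\sigma/2$. For $H=1/4$ the power of the logarithm is printed there as $-1/2$. It should be $-1/4$,
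since the variance of the L\'evy area is of order $c_\eps^4|\log\eps|$ by \eqref{e:area} below.
\end{remark}

A central limit theorem for the L\'evy area was obtained by Unterberger \cite{Unt08}. The difficulty
in Theorem~\ref{thm:fbm} lies in the iterated integrals of orders three and four, which are handled in
\cite{Hai24} by a calculus of graphs on partially ordered sets. We bound their variances by the
Poincar\'e inequality, an idea which comes from \cite{LOTT24,HS24} and was applied to Gaussian rough
paths, in the regime corresponding to $H>1/4$, by Gassiat and Klose \cite{GK23}. The same inequality
shows that every limit point has independent increments. As for random walks on nilpotent groups
(compare \cite{BFH09}), it then suffices to know the expectation of an increment, and this is supplied
by time reversal.

\subsection{Notations}

Space-time points are written $z=(t,x)$ and $z'=(t',x')$, with $|z|=\sqrt{|t|}+|x|$, and
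$u_t=u(t,\cdot)$. We denote by $P_t$ both $e^{t\p_x^2}$ and its kernel, and by $\scal{\cdot,\cdot}$ the
$L^2$ pairing. The $L^1$ and $L^2$ norms of a deterministic function are $|f|_1$ and $|f|_2$. We write
$\|\cdot\|$ for the norm of $L^p(\Omega)$, where $p\ge2$ is an arbitrary integer, and
$\|u_t\|=\sup_x\|u(t,x)\|$. For random variables, $O(\cdot)$ refers to this norm. The parameter $\eps$
is always small. Implicit constants may depend on $p$, on the data and on a fixed time horizon $T$, but
not on $\eps$. The basic facts of Gaussian analysis that we use can be found in \cite{Nua06}.

\section{Convergence to KPZ}

Replacing $(\eps,\rho)$ by $(2\eps,2^{-3/4}\rho_{1/2})$ changes neither \eqref{e:KPZ} nor
\eqref{e:sigma}. After also translating $\eta$ in time by $O(\eps^2)$, we may therefore assume that
$\rho$ is supported in $(0,1)\times(-1,1)$. We work in microscopic variables. Set
\[
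\lambda=\eps^{1/4}\;,\qquad c=\eps^2C_\eps\;,\qquad \T=\R/\eps^{-1}\Z\;,\qquad
u(t,x)=\exp h_\eps(\eps^2t,\eps x)\;.
\]
Then, for a standard white noise $W$ on $\R\times\T$,
\begin{equation}\label{e:u}
\p_tu=\p_x^2u+qu\;,\qquad q=\lambda V-c\;,\qquad V=\p_x\zeta\;,\qquad\zeta=\rho\star W\;.
\end{equation}
We have to follow $u$ up to times of order $\eps^{-2}=\lambda^{-8}$. The fields $\zeta_t$ and $V_t$ only
depend on the noise in the time interval $(t-1,t)$, so $u$ is adapted to the filtration $(\CF_t)$ of
$W$. We assume throughout that $|c|\le\lambda$.

\subsection{Decoupling}

Our first lemma shows that multiplying $u$ by the potential costs no integrability.

\begin{lemma}\label{lem:tilt}
For $n\le9$ one has $\|q(z_1)\cdots q(z_n)u(z)\|\lesssim\lambda^n\|u(z)\|$, uniformly in
$z_1,\dots,z_n$ and $z$. For fixed $\eps$, the function $t\mapsto\|u_t\|$ is locally bounded.
\end{lemma}

\begin{proof}
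By the Feynman--Kac formula, $u(z)^p$ is an average over $p$ Brownian paths $b^j$ started at $x$, with
bounded positive weights not depending on $W$, of $e^I$, where
\[
I=\lambda\sum_{j=1}^p\int_0^tV(t-r,b^j_r)\,dr\;.
\]
For fixed paths, $I$ is a centred Gaussian of variance $O(t^2)$, which gives the second claim. Tilting
the law of $W$ by $e^I/\E e^I$ shifts $V(z')$ by $\E[IV(z')]$. This shift is $O(\lambda)$, because the
covariance of $V$ is bounded and vanishes at time lags larger than $1$. Hence
$\E\bigl[e^I\prod_i|q(z_i)|^p\bigr]\lesssim\lambda^{np}\,\E e^I$, and it remains to average over the
paths.
\end{proof}

The second lemma is our only source of stochastic cancellation.

\begin{lemma}\label{lem:BDG}
Let $Y$ be one of the fields $\zeta$, $V$, $q/\lambda$, and let $Q(z)=\prod_{i=1}^nY(z-w_i)$ with
$n\le8$ and $w_i\in[0,L]\times\R$. Let $\Psi$ be a random field, vanishing outside a bounded time
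interval, such that $\Psi(z)$ is $\CF_{t-L-1}$-measurable. Then, uniformly in $L$ and the $w_i$,
\[
\|\scal{Q-\E Q,\Psi}\|^2\lesssim\int\|\Psi(z)\|^2\,dz\;.
\]
\end{lemma}

\begin{proof}
Up to a bounded additive constant, $Y=\kappa\star W$ with $\kappa\in\{\rho,\p_x\rho\}$. The
Clark--Ocone formula gives $Q(z)-\E Q=\int\Gamma(z,z')\,W(dz')$, where
\[
\Gamma(z,z')=\sum_i\kappa(z-w_i-z')\,\E\Bigl[\prod_{j\ne i}Y(z-w_j)\Bigm|\CF_{t'}\Bigr]\;.
\]
This vanishes for $t'\le t-L-1$ and only depends on the noise after time $t-L-1$. The product
$\Psi(z)\Gamma(z,z')$ is therefore $\CF_{t'}$-measurable and its two factors are independent. By the
stochastic Fubini theorem and the Burkholder--Davis--Gundy and Minkowski inequalities,
\[
\|\scal{Q-\E Q,\Psi}\|^2\lesssim\int\Bigl\|\int\Psi(z)\Gamma(z,z')\,dz\Bigr\|^2dz'
\lesssim\sum_i\int\Bigl(\int\|\Psi(z)\|\,|\kappa(z-w_i-z')|\,dz\Bigr)^2dz'\;.
\]
We conclude by Young's inequality.
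\end{proof}

In particular, if $\Psi$ is smooth in $x$ and $\Psi(z)$ is $\CF_{t-1}$-measurable, then
\begin{equation}\label{e:IBP}
\|\scal{V,\Psi}\|^2=\|\scal{\zeta,\p_x\Psi}\|^2\lesssim\int\|\p_x\Psi(z)\|^2\,dz\;.
\end{equation}

\subsection{Expansion and renormalisation}

Let $S_0=0,S_1,S_2,\dots$ be a random walk in $\R^2$, independent of $W$, whose steps have density
$\one_{[0,1]}(t)P_t(x)$. We write $\E_S$ for the average over the walk and keep $\E$ for the average
over $W$. With $\bar u_t=P_1u_{t-1}$, Duhamel's formula on $[t-1,t]$ reads
$u(z)=\bar u(z)+\E_S(qu)(z-S_1)$. Applying it eight times gives, for $t\ge8$,
\begin{equation}\label{e:expansion}
(qu)(z)=\sum_{n=1}^8\E_S\bigl[Q_n(z)\,\bar u(z-S_{n-1})\bigr]+\E_S\bigl[Q_9(z)\,u(z-S_8)\bigr]\;,
\qquad Q_n(z)=\prod_{i=0}^{n-1}q(z-S_i)\;.
\end{equation}
If $L$ is the time component of $S_{n-1}$, then $\bar u(z-S_{n-1})$ is $\CF_{t-L-1}$-measurable, which
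is exactly what Lemma~\ref{lem:BDG} requires.

By stationarity, $\E Q_n$ depends on the walk but not on $z$. Replacing each $Q_n$ by $\E Q_n$ thus
turns the sum in \eqref{e:expansion} into $\nu\star u$, where $\nu$ is the deterministic signed measure
on $[1,8]\times\R$ given by
\[
\int\psi\,d\nu=\sum_{n=1}^8\E_S\Bigl[(\E Q_n)\int_\R\psi\bigl(S_{n-1}+(1,y)\bigr)P_1(y)\,dy\Bigr]\;.
\]
We have $\E Q_1=-c$ and $|\E Q_n|\lesssim\lambda^n$. The total mass of $\nu$ is therefore a polynomial
in $c$ which equals $-c+O(\lambda^2)$ on $[-\lambda,\lambda]$. By the intermediate value theorem it has
a root $c=O(\lambda^2)$, and we fix such a root. Then $\int(1+y^2)\,|\nu|(ds,dy)\lesssim\lambda^2$, so
we can define $v=O(\lambda^2)$ by the second of the two identities
\begin{equation}\label{e:cv}
\int\nu(ds,dy)=0\;,\qquad\int(y-vs)\,\nu(ds,dy)=v\;.
\end{equation}
The constants of Theorem~\ref{thm:KPZ} are $C_\eps=c/\eps^2$ and $v_\eps=v/\eps$. If the covariance of
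$\eta_\eps$ is even in $x$, then so is that of $V$. In that case $\nu$ is invariant under
$y\mapsto-y$, and $v=0$.

Setting $D=\p_t+v\p_x$, we rewrite \eqref{e:u} as
\[
(D-\p_x^2)u=F\;,\qquad F=qu+v\p_xu\;.
\]
We will test $F$ against deterministic functions $f$ which are smooth on a strip $[t_0,t_1]\times\T$ and
vanish elsewhere. For these we put $[f]=|Df|_1+|\p_x^2f|_1$, where $|Df|_1$ is the total variation of
the measure $Df$ and so includes the jumps at $t_0$ and $t_1$. We also put
\[
M_n=\E_S\int f(z)\,\bigl(Q_n(z)-\E Q_n\bigr)\,\bar u(z-S_{n-1})\,dz\;,\qquad\text{so that}\quad
M_1=\lambda\scal{V,f\bar u}\;.
\]

\begin{proposition}\label{prop:F}
If $t_0\ge8$ and $\|u_t\|\le U$ for $t\in[t_0-8,t_1]$, then
\[
\|\scal{F,f}-M_1-M_2\|\lesssim U\bigl(\lambda^2[f]+\lambda^3|f|_2+\lambda^9|f|_1\bigr)\;,\qquad
\|M_2\|\lesssim U\lambda^2|f|_2\;.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:BDG}, applied for each realisation of the walk, gives $\|M_n\|\lesssim U\lambda^n|f|_2$.
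By Lemma~\ref{lem:tilt}, the last term of \eqref{e:expansion} contributes $O(U\lambda^9|f|_1)$. By
\eqref{e:cv}, what remains of $\scal{F,f}$ is
\[
\scal{\nu\star u+v\p_xu,f}=\iint u(z)\bigl(f(t+s,x+y)-f(t,x)-(y-vs)\p_xf(t,x)\bigr)\,dz\,\nu(ds,dy)\;.
\]
Decomposing $(s,y)=s(1,v)+(0,y-vs)$ shows that the bracket has $L^1(dz)$ norm at most
$s|Df|_1+(y-vs)^2|\p_x^2f|_1$. This term is therefore $O(U\lambda^2[f])$.
\end{proof}

\subsection{A priori bounds}

Let $G_t\psi(x)=P_t\psi(x-vt)$ be the semigroup associated with $D-\p_x^2$.

\begin{proposition}\label{prop:apriori}
Uniformly over $0\le s\le t\le T\eps^{-2}$ and $0<\ell\le t$, one has
\[
\|u_t\|\lesssim1\;,\qquad\|u_t-G_{t-s}u_s\|\lesssim\lambda(t-s)^{1/8}\;,\qquad
\|\p_x(G_\ell u_{t-\ell}-G_tu_0)\|\lesssim\lambda\ell^{-3/8}\;.
\]
\end{proposition}

\begin{proof}
For a compact interval $J\subset\R_+$, set
\[
U=\sup_{t\in J}\|u_t\|\;,\qquad A=\sup_{s<t\text{ in }J}\frac{\|u_t-G_{t-s}u_s\|}{\lambda(t-s)^{1/8}}\;.
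\]
Duhamel's formula, Lemma~\ref{lem:tilt} and the bound $|\p_xP_r|_1\lesssim r^{-1/2}$ give, for $s<t$ in
$J$,
\begin{equation}\label{e:crude}
u_t-G_{t-s}u_s=\int_s^tG_{t-r}F_r\,dr\;,\qquad\|G_{t-r}F_r\|\lesssim U\lambda\bigl(1+(t-r)^{-1/2}\bigr)\;.
\end{equation}
In particular $A$ is finite. For $0<\ell\le t-s$, put $\ell_k=(2^k\ell)\wedge(t-s)$ and write
\[
G_\ell u_{t-\ell}-G_{t-s}u_s=\sum_{k\ge0}G_{\ell_k}\bigl(u_{t-\ell_k}-G_{\ell_{k+1}-\ell_k}u_{t-\ell_{k+1}}\bigr)\;.
\]
The gradient of the $k$th term is $O\bigl(A\lambda(2^k\ell)^{1/8-1/2}\bigr)$, whence
\begin{equation}\label{e:grad}
\|\p_x(G_\ell u_{t-\ell}-G_{t-s}u_s)\|\lesssim A\lambda\ell^{-3/8}\;.
\end{equation}
Taking $\ell=1$, we see that for $r,s\in J$ with $r\ge s+1$,
\begin{equation}\label{e:gradbar}
\|\p_x\bar u_r\|\lesssim A\lambda+U(r-s)^{-1/2}\;.
\end{equation}

Suppose now that $J$ has length $\theta\eps^{-2}$ with $\theta\le1$. We claim that
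\begin{equation}\label{e:close}
A\lesssim U+\theta^{1/8}A\;,
\end{equation}
uniformly in $J$ and $\theta$. Let $s<t$ in $J$ and $\tau=t-s$, so that
$\lambda\tau^{1/8}\le\theta^{1/8}$. If $\tau\le9$, then the integral in \eqref{e:crude} is
$O(U\lambda\tau^{1/2})$, which suffices. Otherwise, the times $r\notin[s+8,t-1]$ contribute
$O(U\lambda)$. The rest of the integral, evaluated at $x$, equals $\scal{F,f}$ for
\[
f(r,y)=\one_{[s+8,t-1]}(r)\,P_{t-r}\bigl(x-y-v(t-r)\bigr)\;,
\]
where $P$ is now the heat kernel of $\T$. For $r\le\eps^{-2}$ this kernel satisfies
$|\p_x^kP_r|_1\lesssim r^{-k/2}$ and $|\p_x^kP_r|_2^2\lesssim r^{-k-1/2}$. Hence
\[
|f|_1\le\tau\;,\quad|f|_2\lesssim\tau^{1/4}\;,\quad[f]\lesssim\log\tau\;,\quad
\int\Bigl((\p_yf)^2+\frac{f^2}{r-s}\Bigr)\,dr\,dy\lesssim1\;.
\]
By \eqref{e:IBP} and \eqref{e:gradbar}, $\|M_1\|\lesssim U\lambda+A\lambda^2\tau^{1/4}$. Since
$\lambda^9\tau\le\lambda$, Proposition~\ref{prop:F} then yields
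\[
\|\scal{F,f}\|\lesssim U\lambda+(U+A)\lambda^2\tau^{1/4}\lesssim\lambda\tau^{1/8}\bigl(U+\theta^{1/8}A\bigr)\;,
\]
which proves \eqref{e:close}.

By definition we also have $U\le\|u_{\min J}\|+\theta^{1/8}A$. For a small $\theta$ independent of
$\eps$, the two inequalities give $U+A\lesssim\|u_{\min J}\|$. Iterating this $\lceil T/\theta\rceil$
times proves the first bound of the proposition. The second follows from the bound on $A$ when
$t-s\le\theta\eps^{-2}$, and from the first bound otherwise. The third is then \eqref{e:grad} for
$J=[0,T\eps^{-2}]$.
\end{proof}

We return to macroscopic variables by setting
\[
Z^\eps_t(x)=u\bigl(t/\eps^2,\,x/\eps+vt/\eps^2\bigr)=\exp h_\eps(t,x+v_\eps t)\;.
\]

\begin{corollary}\label{cor:tight}
The fields $Z^\eps$ are tight in $\CC(\R_+,\CC^\beta(S^1))$. Moreover, for fixed $a_0>0$,
\begin{equation}\label{e:flat}
\|u(z)-u(z')\|\lesssim\lambda(1+|z-z'|)\qquad\text{whenever}\quad \eps^2t,\ \eps^2t'\in[a_0,T]\;.
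\end{equation}
\end{corollary}

\begin{proof}
Let $w_t=u_t-G_tu_0$. Given $x$ and $y$, take $\ell=t\wedge|x-y|^2$ and split
$w_t=(u_t-G_\ell u_{t-\ell})+(G_\ell u_{t-\ell}-G_tu_0)$. The first term is $O(\lambda|x-y|^{1/4})$. The
second one either vanishes or has gradient $O(\lambda|x-y|^{-3/4})$. Thus
$\|w_t(x)-w_t(y)\|\lesssim\lambda|x-y|^{1/4}$. Since $w_t-G_{t-s}w_s=u_t-G_{t-s}u_s$, and
$G_{t-s}w_s(x)$ is a Gaussian average of $w_s$ around $x-v(t-s)$, it follows that
\[
\|w_t(x)-w_s(y)\|\lesssim\lambda\bigl(|t-s|^{1/8}+|x-y-v(t-s)|^{1/4}\bigr)\;.
\]
In other words, the increments of $Z^\eps_t-P_tZ_0$ are $O(|z-z'|^{1/4})$ for every $p$. Tightness
follows from Kolmogorov's criterion because $\beta<1/4$, while $t\mapsto P_tZ_0$ is continuous in
$\CC^\beta$ because $\beta<\alpha$. Finally, the first derivatives of $G_tu_0(x)$ are $O(\eps)$ for
$\eps^2t\ge a_0$, which gives \eqref{e:flat}.
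\end{proof}

\subsection{Identification of the limit}

For $\varphi\in\CC^\infty(S^1)$ and a continuous field $Z$, write
\[
N_t(Z)=\scal{Z_t,\varphi}-\scal{Z_0,\varphi}-\int_0^t\scal{Z_s,\varphi''}\,ds\;.
\]
We use the martingale characterisation of \eqref{e:SHE} (see \cite{KS88} and
\cite[Prop.~4.11]{BG97}). It states that a continuous random field $Z$ with $Z_0=e^{h_0}$ and locally
bounded moments has the law of the solution of \eqref{e:SHE} if, for every $\varphi$, the process $N(Z)$
is a martingale in the filtration of $Z$ with bracket $\sigma^2\int_0^t\scal{Z_s^2,\varphi^2}\,ds$.

Fix $\varphi$ and $0<a_0<a<b\le T$, on which constants may now depend. Then
\[
N_b(Z^\eps)-N_a(Z^\eps)=\scal{F,f}\;,\qquad f(t,x)=\eps\,\one_{[a,b]}(\eps^2t)\,\varphi\bigl(\eps(x-vt)\bigr)\;,
\]
and this test function satisfies
\[
|f|_1\lesssim\lambda^{-8}\;,\qquad|f|_2\lesssim\lambda^{-2}\;,\qquad|\p_xf|_2\lesssim\lambda^2\;,\qquad[f]\lesssim1\;.
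\]
For a parameter $\ell\ge1$, to be sent to infinity after $\eps\to0$, define
\[
X_\ell(t,\cdot)=\int_0^\ell P_rV_{t-r}\,dr\;,\qquad\xi_\ell=VX_\ell-\E[VX_\ell]\;,\qquad
\tilde u(t,x)=u(t-2\ell-2,x)\;.
\]
The field $\xi_\ell$ is the source of the new noise. It is stationary, and $\xi_\ell(z)$ belongs to the
second chaos of the noise in the time interval $(t-\ell-1,t)$.

\begin{lemma}\label{lem:replace}
With $\tilde M=\lambda^2\scal{\xi_\ell,f\tilde u}$, one has
$\limsup_{\eps\to0}\|\scal{F,f}-\tilde M\|\lesssim\ell^{-3/8}$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:F} gives $\scal{F,f}=M_1+M_2+O(\lambda)$. By Duhamel's formula, followed by
\eqref{e:flat}, H\"older's inequality and $c=O(\lambda^2)$,
\[
\bar u_t=P_\ell u_{t-\ell}+\int_1^\ell P_r(qu)_{t-r}\,dr
=P_\ell u_{t-\ell}+\lambda\tilde u_t\,(X_\ell-X_1)(t,\cdot)+O_\ell(\lambda^2)\;.
\]
All three terms on the right are $\CF_{t-1}$-measurable, and we insert them into
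$M_1=\lambda\scal{V,f\bar u}$. Proposition~\ref{prop:apriori} gives
$\|\p_xP_\ell u_{t-\ell}\|\lesssim\lambda\ell^{-3/8}+\eps$, so by \eqref{e:IBP} the first term
contributes $O(\ell^{-3/8}+\lambda^3)$. By Lemma~\ref{lem:BDG}, the last one contributes
$O_\ell(\lambda)$. What is left of $M_1$ is $\lambda^2\scal{V(X_\ell-X_1),f\tilde u}$.

In $M_2$, we first replace $\bar u(z-S_1)$ by $\tilde u(z)$ and then discard the terms
$-c\lambda V(z)$ and $-c\lambda V(z-S_1)$ from $Q_2-\E Q_2$. By Lemma~\ref{lem:BDG} and \eqref{e:flat},
each step costs $O_\ell(\lambda^3|f|_2)=O_\ell(\lambda)$. What is left of $M_2$ is
$\lambda^2\scal{\xi_1,f\tilde u}$. Since $V(X_\ell-X_1)$ is centred, it equals $\xi_\ell-\xi_1$, and the
claim follows.
\end{proof}

Let $K(z)=\E[\xi_\ell(0)\xi_\ell(z)]$, with $|x|\le1/(2\eps)$. By Wick's formula,
\[
K(z)=\E[V(0)V(z)]\,\E[X_\ell(0)X_\ell(z)]+\E[V(0)X_\ell(z)]\,\E[X_\ell(0)V(z)]\;.
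\]
Each factor is the periodisation of a function which does not depend on $\eps$, has compact support in
$t$, and has Gaussian tails in $x$. Hence $|K(z)|\lesssim_\ell e^{-|z|}$ and, by dominated convergence
and Plancherel's identity,
\[
\lim_{\eps\to0}\int K(z)\,dz=\sigma_\ell^2:=2\int_{\R^2}|\hat\rho(\omega,k)|^4
\Bigl(\operatorname{Re}\frac{k^2\bigl(1-e^{-\ell(i\omega+k^2)}\bigr)}{i\omega+k^2}\Bigr)^2\frac{d\omega\,dk}{(2\pi)^2}\;.
\]
The fraction inside the bracket has modulus at most $2$, so $\sigma_\ell\to\sigma$ as $\ell\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:KPZ}]
Let $\Phi$ be a bounded continuous functional of the restriction of $Z^\eps$ to $[0,a_0]$. For small
$\eps$ and $z,z'$ in the support of $f$, we have
\[
\E[\Phi\,\tilde u(z)\xi_\ell(z)]=0\;,\qquad
\E[\Phi\,\tilde u(z)\tilde u(z')\xi_\ell(z)\xi_\ell(z')]=K(z-z')\,\E[\Phi\,\tilde u(z)\tilde u(z')]\;.
\]
Indeed, if $|t-t'|\le\ell+1$, then the delay in $\tilde u$ makes $(\xi_\ell(z),\xi_\ell(z'))$
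independent of the other factors. If $|t-t'|>\ell+1$, then the later of the two is independent of all
other factors, and both sides vanish. Consequently $\E[\Phi\tilde M]=0$ and
\begin{align*}
\E[\Phi\tilde M^2]&=\lambda^4\iint f(z)f(z')K(z-z')\,\E[\Phi\,\tilde u(z)\tilde u(z')]\,dz\,dz'\\
&=\sigma_\ell^2\lambda^4\int f(z)^2\,\E[\Phi\,u(z)^2]\,dz+o(1)
=\sigma_\ell^2\,\E\Bigl[\Phi\int_a^b\scal{(Z^\eps_s)^2,\varphi^2}\,ds\Bigr]+o(1)\;.
\end{align*}
The second equality uses \eqref{e:flat}, the decay of $K$, and the fact that
$\lambda^2|f(\cdot-w)-f|_2$ is bounded and tends to $0$ for every fixed $w$.

Let $Z$ be a limit point of $Z^\eps$, as provided by Corollary~\ref{cor:tight}. We let $\eps\to0$ and
then $\ell\to\infty$. By Lemma~\ref{lem:replace} and the moment bounds of
Proposition~\ref{prop:apriori},
\[
\E\bigl[\Phi\,(N_b-N_a)\bigr]=0\;,\qquad
\E\Bigl[\Phi\,\Bigl((N_b-N_a)^2-\sigma^2\int_a^b\scal{Z_s^2,\varphi^2}\,ds\Bigr)\Bigr]=0\;,
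\]
where $\Phi$ and $N$ are now evaluated at $Z$. By continuity these identities extend to $a=a_0\ge0$, so
$Z$ has the law of the solution of \eqref{e:SHE}. Thus $Z^\eps\to Z$ in law in
$\CC(\R_+,\CC^\beta(S^1))$. The logarithm is continuous at every strictly positive element of this
space, and the theorem follows.
\end{proof}

\begin{remark}\label{rem:indep}
The pair $(Z^\eps,\eta)$ converges in law to an independent pair. To see this, let $\Phi$ also depend
on $\eta$ up to time $a_0$, and put $I_t=\eta(\one_{[0,t]}\otimes\psi)$ for a smooth $\psi$. Split the
Wiener integral $I_b-I_a$ at the microscopic time $t-\ell-1$. Since $\xi_\ell(z)$ is orthogonal to
constants and to the first chaos, we get $\E[\Phi\,\tilde u(z)\xi_\ell(z)(I_b-I_a)]=0$, and so
$\E[\Phi\tilde M(I_b-I_a)]=0$. For any joint limit point, $N$ and $I$ are therefore orthogonal
martingales in the joint filtration. As $Z>0$, the noise $\xi$ is a stochastic integral against the
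martingale measure $N$. It is then orthogonal to $\eta$, hence independent of it by L\'evy's
characterisation.
\end{remark}

\begin{remark}\label{rem:drift}
The term $n=2$ in the definition of $\nu$ gives
$v=\lambda^2\int_0^1\!\int_\R xP_t(x)\,\E[V(0)V(z)]\,dx\,dt+O(\lambda^3)$. In Fourier variables,
\[
\lim_{\eps\to0}\sqrt\eps\,v_\eps=-4\int_{\R^2}\frac{\omega k^5\,|\hat\rho(\omega,k)|^2}{(\omega^2+k^4)^2}\,\frac{d\omega\,dk}{(2\pi)^2}\;.
\]
This is non-zero if, for instance, $\rho$ is a fixed bump function times $\cos(n^2t+nx)$ with $n$
large. The profile of $h_\eps$ then travels around the circle at diverging speed, so the shift cannot
be omitted from Theorem~\ref{thm:KPZ}.
\end{remark}

\section{Fractional Brownian motion}

This section is independent of the previous one. Let $X=c_\eps\,\varrho_\eps\star B$. For a word
$w=i_1\cdots i_k$ of length $|w|=k$, write
\[
X^w_{s,t}=\int_{s<r_1<\dots<r_k<t}\dot X^{i_1}_{r_1}\cdots\dot X^{i_k}_{r_k}\,dr\;,\qquad
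\X^\eps_{s,t}=\sum_{|w|\le4}X^w_{s,t}\,e_w\;.
\]
Here $e_w=e_{i_1}\cdots e_{i_k}$ lies in the tensor algebra $\CT$ over $\R^m$, truncated at level four.
Fix $\alpha\in(1/5,1/4)$, and let $\mathscr C^\alpha$ be the Polish space of geometric
$\alpha$-H\"older rough paths on $\R_+$, with convergence on compact intervals. We need three standard
facts from \cite[Ch.~10 and App.~A]{FV10}.
\begin{enumerate}
\item[(R1)] \emph{Kolmogorov's criterion.} Suppose that $\|X^w_{s,t}\|\lesssim|t-s|^{|w|/4}$ on $[0,T]$
for all $p$, $T$ and $|w|\le4$. Then the $\X^\eps$ are tight in $\mathscr C^\alpha$, and their
homogeneous $\alpha$-H\"older norms $|\X^\eps|_\alpha$ on $[0,T]$ are bounded in every $L^p$.
\item[(R2)] \emph{Lyons's continuity theorem.} For smooth compactly supported $V_i$, the solution map
of $dx=\sum_iV_i(x)\,dX^i$ extends continuously from smooth paths to $\mathscr C^\alpha$.
\item[(R3)] \emph{The Euler estimate.} For such $V_i$, for $f\in\CC_c^\infty(\R^d)$ and for
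$\gamma\in(1/\alpha,5)$, the solution driven by any $\X\in\mathscr C^\alpha$ satisfies
\[
\Bigl|f(x_t)-\sum_{|w|\le4}(V_wf)(x_s)\,X^w_{s,t}\Bigr|\lesssim|\X|_\alpha^\gamma\,|t-s|^{\alpha\gamma}\;,
\]
where $V_w=V_{i_1}\cdots V_{i_k}$ as a differential operator. (This is \cite[Cor.~10.15]{FV10} applied
to the pair $(x,f(x))$.)
\end{enumerate}

\subsection{Main estimates}

Let $g_\eps(r)=\E|X^1_r-X^1_0|^2$. By scaling, $g_\eps(r)=c_\eps^2\eps^{2H}g(r/\eps)$, where
\[
g(r)=\iint\varrho(a)\varrho(b)\bigl(|r+a-b|^{2H}-|a-b|^{2H}\bigr)\,da\,db\;.
\]
The function $g$ is smooth and even. It satisfies $g(0)=0$ and $|g^{(k)}(r)|\lesssim(1+|r|)^{2H-k}$, and
$g'(r)\sim2Hr^{2H-1}$ as $r\to\infty$. Our choice of $c_\eps$ therefore gives, for $k=0,1,2$,
\begin{equation}\label{e:g}
|g_\eps^{(k)}(r)|\lesssim c_\eps^2(\eps+|r|)^{2H-k}\;,\qquad|g_\eps^{(k)}(r)|\lesssim|r|^{1/2-k}\;,\qquad
\int_{-T}^Tg_\eps|g_\eps''|\lesssim1\;.
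\end{equation}
It also gives, for every $\tau>0$,
\begin{equation}\label{e:varsigma}
\lim_{\eps\to0}\frac12\int_0^\tau g_\eps'(r)^2\,dr=\varsigma^2:=
\begin{cases}\frac12\int_0^\infty g'(r)^2\,dr&\text{if }H<1/4\;,\\[2pt]\frac18&\text{if }H=1/4\;.\end{cases}
\end{equation}
The covariance of $\dot X^i$ is $g_\eps''/2$, which is integrable and has integral zero.

The Mandelbrot--Van Ness representation yields $\dot X_r=\int\psi_\eps(r-a)\,W(da)$. Here $W$ is an
$\R^m$-valued white noise on $\R$, and $\psi_\eps$ is a fixed multiple of
$c_\eps\,\varrho_\eps'\star(\cdot)_+^{H-1/2}$. In particular,
\begin{equation}\label{e:psi}
|\psi_\eps(r)|\lesssim c_\eps|r|^{H-3/2}\qquad\text{for }|r|\ge2\eps\;.
\end{equation}
Let $D$ be the Malliavin derivative with respect to $W$, and let $\CF_I$ be the $\sigma$-algebra
generated by $W$ on a set $I\subset\R$. The Poincar\'e inequality, applied conditionally on $\CF_I$,
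states that
\begin{equation}\label{e:Poincare}
\E\bigl|Y-\E[Y\,|\,\CF_I]\bigr|^2\le\E\int_{\R\setminus I}|D_aY|^2\,da\;.
\end{equation}
For $I=\emptyset$ this bounds the variance of $Y$. The derivative of an iterated integral is a sum over
the occurrences of the letter $i$ in $w$:
\begin{equation}\label{e:D}
D^i_aX^w_{s,t}=\sum_{w=w'iw''}\int F_{w',w''}(r)\,\psi_\eps(r-a)\,dr\;,\qquad
F_{w',w''}(r)=\one_{[s,t]}(r)\,X^{w'}_{s,r}\,X^{w''}_{r,t}\;.
\end{equation}

Expectations are controlled by time reversal. The derivative of $r\mapsto X_{s+t-r}$ is a centred
Gaussian process with the same covariance as $\dot X$, and the signature of this path over $[s,t]$ is
$(\X^\eps_{s,t})^{-1}$. Hence $\E\X^\eps_{s,t}=\E(\X^\eps_{s,t})^{-1}$. Writing $\X^\eps_{s,t}=1+\Y$ and
expanding the inverse in $\CT$, we obtain
\begin{equation}\label{e:reversal}
2\,\E\Y=\E\bigl[\Y^2-\Y^3+\Y^4\bigr]\;.
\end{equation}

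\begin{proposition}\label{prop:moments}
For $1\le|w|\le4$ and $0\le s<t\le T$, one has $\|X^w_{s,t}\|\lesssim|t-s|^{|w|/4}$.
\end{proposition}

\begin{proof}
We argue by induction on $k=|w|$ and write $\tau=t-s$. The case $k=1$ is contained in \eqref{e:g}. Let
$k\ge2$. Since all moments are equivalent on a finite sum of Wiener chaoses, it suffices to bound the
mean and the variance of $X^w_{s,t}$. At level $k$, the right-hand side of \eqref{e:reversal} only
involves products of lower levels, so the mean is $O(\tau^{k/4})$.

By \eqref{e:Poincare} and \eqref{e:D}, the variance is bounded by a multiple of the sum, over the
functions $F=F_{w',w''}$, of
\begin{equation}\label{e:energy}
\E\iint_{\R^2}F(r)F(r')\,g_\eps''(r-r')\,dr\,dr'
=-\frac12\iint_{\R^2}\E|F(r)-F(r')|^2\,g_\eps''(r-r')\,dr\,dr'\;.
\end{equation}
The equality holds because $\int g_\eps''=0$. By induction, $\E F(r)^2\lesssim\tau^{(k-1)/2}$. Since
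$|g_\eps''(r)|\lesssim|r|^{-3/2}$, the region where exactly one of $r,r'$ lies in $[s,t]$ contributes
$O(\tau^{(k-1)/2}\tau^{1/2})$.

For $s\le r<r'\le t$, Chen's relation expresses $F(r')-F(r)$ as a signed sum of products
$X^{w_1}_{s,r}X^{w_2}_{r,r'}X^{w_3}_{r',t}$ with $|w_1|+|w_2|+|w_3|=k-1$ and $|w_2|\ge1$. The middle
factor has norm $O(g_\eps(r-r')^{1/2})$ if $|w_2|=1$. Using the induction hypothesis for all other
factors, we get
\[
\E|F(r)-F(r')|^2\lesssim\tau^{k/2}\Bigl(\frac{g_\eps(r-r')}{\tau}+\frac{|r-r'|}{\tau^{3/2}}\Bigr)\;.
\]
By the last two bounds in \eqref{e:g}, the region $[s,t]^2$ also contributes $O(\tau^{k/2})$ to
\eqref{e:energy}.
\end{proof}

\subsection{Convergence}

By (R1), the family $\X^\eps$ is tight. Let $\bar\X$ be any of its limit points as $\eps\to0$, and let
$(\CG_s)$ be the filtration generated by $\bar\X$. Then $|\bar\X|_\alpha$ has moments of all orders,
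and moments of the iterated integrals pass to the limit.

\begin{proposition}\label{prop:limit}
For $s<t$, the increment $\bar\X_{s,t}$ is independent of $\CG_s$, and
\begin{equation}\label{e:ES}
\E\bar\X_{s,t}=1+\frac{\varsigma^2}2(t-s)\sum_{i<j}[e_i,e_j]^2\;.
\end{equation}
\end{proposition}

\begin{proof}
Given $r<r'$ and $\delta>0$, let $I=[r-\delta,r'+\delta]$. By \eqref{e:psi}--\eqref{e:D} and
Proposition~\ref{prop:moments},
\[
\E\bigl|X^w_{r,r'}-\E[X^w_{r,r'}\,|\,\CF_I]\bigr|^2\lesssim c_\eps^2\int_\delta^\infty a^{2H-3}\,da\longrightarrow0\;.
\]
Up to errors vanishing in $L^2$, the increment $\X^\eps_{s+3\delta,t}$ and any finite family of
increments within $[0,s]$ are thus functions of $W$ on disjoint sets. Hence $\bar\X_{s+3\delta,t}$ is
independent of $\CG_s$, and we let $\delta\to0$.

Since $g_\eps\to0$ pointwise, the first level of $\bar\X$ vanishes. The identity
$X^{ij}_{s,t}+X^{ji}_{s,t}=X^i_{s,t}X^j_{s,t}$ then shows that the second level of $\bar\X_{s,t}$ is
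$\mathbf A=\sum_{i<j}\bar X^{ij}_{s,t}[e_i,e_j]$. In the limit, \eqref{e:reversal} therefore becomes
$\E\bar\X_{s,t}=1+\frac12\E\mathbf A^2$. For two distinct pairs $i<j$ and $k<l$, some index occurs
exactly once, and changing the sign of that component of $B$ shows that
$\E[X^{ij}_{s,t}X^{kl}_{s,t}]=0$. Finally, for $i\ne j$ and $\tau=t-s$, an integration by parts gives
\begin{equation}\label{e:area}
\begin{aligned}
\E(X^{ij}_{s,t})^2&=\frac14\iint_{[0,\tau]^2}\bigl(g_\eps(r)+g_\eps(r')-g_\eps(r-r')\bigr)\,g_\eps''(r-r')\,dr\,dr'\\
&=\frac\tau2\int_0^\tau g_\eps'(r)^2\,dr+\frac12\int_0^\tau\bigl(g_\eps(r)g_\eps'(\tau-r)-r\,g_\eps'(r)^2\bigr)\,dr\;.
\end{aligned}
\end{equation}
The first term tends to $\varsigma^2\tau$ by \eqref{e:varsigma}, and the second is $O(c_\eps^4)$ by
\eqref{e:g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fbm}]
Suppose first that the $V_i$ have compact support, and let $x$ be the solution driven by $\bar\X$. It is
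adapted to $(\CG_s)$. Let $\CL=\frac{\varsigma^2}2\sum_{i<j}[V_i,V_j]^2$ be the generator of
\eqref{e:SDE}. Taking conditional expectations in (R3) and using Proposition~\ref{prop:limit}, we find
\[
\E\Bigl|\E\bigl[f(x_t)-f(x_s)-(t-s)\CL f(x_s)\bigm|\CG_s\bigr]\Bigr|\lesssim|t-s|^{\alpha\gamma}\;.
\]
Since $\alpha\gamma>1$, summing over partitions of vanishing mesh shows that
$f(x_t)-\int_0^t\CL f(x_r)\,dr$ is a martingale. The martingale problem for $\CL$ is well posed, so $x$
has the law of the solution of \eqref{e:SDE}.

For general smooth $V_i$, we apply this to compactly supported vector fields which agree with the $V_i$
near a large ball. Neither equation is affected before its solution leaves the ball. The maximal
solution driven by $\bar\X$ therefore has the law of the maximal solution of \eqref{e:SDE}.

In particular, this applies to the vector fields $y\mapsto ye_i$ on $\CT$, for which the solution
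started at $1$ is $\bar\X_{0,t}$ itself. The law of $\bar\X$ is thus uniquely determined, namely by the
equation $dy=\varsigma\sum_{i<j}y[e_i,e_j]\circ dW_{ij}$, and $\X^\eps\to\bar\X$ in law in
$\mathscr C^\alpha$. By Skorokhod's theorem, the convergence can be made almost sure along any sequence
$\eps\to0$. On a compact interval preceding its explosion time, $x$ stays in the interior of some ball.
Applying (R2) to the vector fields cut off outside that ball shows that $x^\eps\to x$ uniformly on this
interval.
\end{proof}

\end{document}
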